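\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introtheorem}{Theorem \ref{main}}
\newtheorem*{introcorollary}{Corollary \ref{partition}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Disk}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cent}{\mathbf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\btheta}{\boldsymbol\theta}
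\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of convergence to\\ $n$-sided radial Schramm--Loewner evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Healey and Lawler proved that $n$ independent radial $SLE_\kappa$ paths,
$\kappa\le4$, weighted by a Brownian loop term truncated at time $T$, converge
as $T\to\infty$ to the Loewner evolution driven by Dyson Brownian motion on the
circle. We give a short proof. One change of measure turns the theorem into a
statement about a single moment of Dyson Brownian motion, and that statement
follows by running two copies with the same noise. Neither the transition
density nor the invariant measure is needed. The Radon--Nikodym derivatives
converge uniformly, at an explicit exponential rate.
\end{abstract}

\section{Introduction}

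For $\kappa\le4$, multiple chordal $SLE_\kappa$ is obtained from independent
paths by discarding the configurations in which two paths meet and weighting the
others by a Brownian loop term \cite{KL}. This weight degenerates for radial
paths with a common target. Healey and Lawler \cite{HL} truncated it at a time
$T$ and proved that the weighted measures converge, as $T\to\infty$, to a
Loewner evolution driven by Dyson Brownian motion, a type of process first
considered by Cardy \cite{Cardy}. Later work such as \cite{HPW,AHP} defines the
limit directly, through a martingale or through its driving function. The
subject of this paper is the limit theorem itself.

Throughout, $0<\kappa\le4$ and
\[
a=\frac2\kappa,\qquad b=\frac{3a-1}2,\qquad \tilde b=b\,\frac{1-a}{2a},\qquad
\cent=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.
\]
We take $n\ge2$, since there is nothing to prove for one path. Let
\[
\cX=\{\btheta\in\R^n:\theta^1<\dots<\theta^n<\theta^1+\pi\},\qquad
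F(\btheta)=\prod_{j<k}\sin(\theta^k-\theta^j),
\]
so that $0<F\le1$ on $\cX$. Fix $\btheta_0\in\cX$. Under $\Prob$, let
$\tilde\gamma^1,\dots,\tilde\gamma^n$ be independent radial $SLE_\kappa$ paths in
the unit disk $\Disk$ from the points $e^{2i\theta^j_0}$ to $0$. Until the time
$\tau$ at which two of them meet, the paths can be given the \emph{common
parameterization} (\S\ref{sec:common}). In it, the initial segments
$\bgamma_t=(\gamma^1_t,\dots,\gamma^n_t)$ are generated by the Loewner equation
\begin{equation}\label{loewner}
\dot g_t(w)=2a\,g_t(w)\sum_{j=1}^n\frac{z^j_t+g_t(w)}{z^j_t-g_t(w)},\qquad
g_0(w)=w,\qquad z^j_t=e^{2i\theta^j_t}.
\end{equation}

Write $K^j_t=\bigcup_{k\ne j}\gamma^k_t$. For $T<\tau$, let $L^j_T$ be the set of
loops in $\Disk$ that meet $\tilde\gamma^j$ and that, for some $s\le T$, meet
$K^j_s$ but not $\gamma^j_s$. Thus another path reaches the loop by time $T$,
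and does so before the $j$th path. With $m$ denoting Brownian loop measure in
$\Disk$, the weight of \cite{HL} is
\[
\cL_T=\prod_{j=1}^n 1\{\tilde\gamma^j\cap K^j_T=\emptyset\}\,
\exp\Big\{\frac\cent2\,m(L^j_T)\Big\},
\]
with $\cL_T=0$ if $T\ge\tau$. For $t<T$, let $\mu_{T,t}$ be the law of $\bgamma_t$
under the measure $\cL_T\,d\Prob/\E[\cL_T]$. We prove the main theorem of
\cite{HL} in the following quantitative form.

\begin{introtheorem}
Let $0<\kappa\le4$. Equation \eqref{loewner}, driven by the solution of
\begin{equation}\label{dyson}
d\theta^j_t=2a\sum_{k\ne j}\cot(\theta^j_t-\theta^k_t)\,dt+dW^j_t
\end{equation}
with independent standard Brownian motions $W^j$, almost surely generates $n$
disjoint simple curves, defined for all $t\ge0$. Let $\cP$ be their law, and
$\cP_t$ the law of the curves stopped at time $t$. There is $C=C(n,\kappa)$ such
that for all $\btheta_0\in\cX$, $t>0$ and $T\ge t+1$,
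\begin{equation}\label{mainbound}
\Big|\frac{d\mu_{T,t}}{d\cP_t}-1\Big|\le C\,e^{-an(T-t)/2}.
\end{equation}
In particular, as $T\to\infty$ the measures $\mu_{T,t}$ converge in total
variation to the consistent family $\cP_t$.
\end{introtheorem}

The proof has two steps. The first identifies the Radon--Nikodym derivative:
\begin{equation}\label{ratio}
\frac{d\mu_{T,t}}{d\cP_t}=\frac{u_{T-t}(\btheta_t)}{\cE[u_{T-t}(\btheta_t)]},
\qquad\text{where}\quad u_s(\bx)=\cE^{\bx}\big[F(\btheta_s)^{-a}\big]
\end{equation}
and $\cE$ denotes expectation for \eqref{dyson}. This reduction is in substance
due to \cite{HL}, where it passes through an intermediate process, locally
independent $SLE$. We use a single tilting. The martingale involved is the
multi-time martingale of \cite{HPW} (see \cite{JL} for $n=2$), and the
calculation behind it goes back to \cite{LSW,Dub}. We derive all of it from
facts about one path.

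The second step is to show that $u_s$ is nearly constant for large $s$
(Theorem \ref{osc}), and this is where the main simplification lies. In
\cite{HL} it is deduced from two-sided bounds on the transition density. Those
bounds take an induction on $n$, a separation lemma and two iterations over
scales, and they are then fed into a coupling argument. Here they are replaced
by two observations, each proved in a few lines.
\begin{itemize}
\item Two solutions of \eqref{dyson} with the same noise and the same center of
mass approach each other at the deterministic rate $e^{-2ant}$.
\item At time $1$, the expectation of $F^{-a-1/4}$ is bounded uniformly in the
starting point.
\end{itemize}
The spare power $1/4$ in the second observation is what allows the first to be
applied to the singular function $F^{-a}$. We do not recover the density bounds
of \cite{HL}; the point is that the theorem does not require them.

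Both tools are familiar. The convexity behind the contraction is used in
\cite{CL} to construct Dyson Brownian motion on the circle, and it gives
contracting couplings for related particle systems in \cite{AvR,GLM}. Lyapunov
functions are the usual way to exclude collisions \cite[\S4.3]{AGZ}, and
multiplying one by a power of $t$ is a standard way to forget the initial
condition. An analytic approach to equilibrium, through the $L^2$ norm of the
transition density, can be found in \cite{GLV}. We have not seen the two
observations above combined to prove the theorem of \cite{HL}.

The asymptotics of the partition function follow with little extra work. Let
$\cI_\alpha$ be the integral of $F^\alpha$ over
$\{\btheta\in\cX:0\le\theta^1<\pi\}$, and let
\[
\hat\beta=\frac{a(n^2-1)}4-(n-1)\,\tilde b .
\]

\begin{introcorollary}
Uniformly in $\btheta_0\in\cX$ and $T\ge1$,
\begin{equation}\label{asymp}
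\E[\cL_T]=\frac{\cI_{3a}}{\cI_{4a}}\,F(\btheta_0)^a\,e^{-2an\hat\beta T}
\big[1+O(e^{-anT/2})\big].
\end{equation}
\end{introcorollary}

Section \ref{sec:prelim} lists the facts about one path that we quote.
Section \ref{sec:measures} proves \eqref{ratio} and deduces the theorem from two
statements about \eqref{dyson}. These are proved in Section \ref{sec:bessel},
which makes no reference to $SLE$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Radial $SLE$ and the loop measure}

A \emph{slit} is a simple curve $\gamma:[0,t]\to\overline\Disk\setminus\{0\}$ that
starts on $\partial\Disk$ and otherwise stays in $\Disk$. We write
$\gamma_t=\gamma[0,t]$. The \emph{normalized map} of a simply connected domain
containing $0$ is its conformal map $g$ onto $\Disk$ with $g(0)=0$ and $g'(0)>0$.
A \emph{lift} of $g$ is a map $h$ with $g(e^{2ix})=e^{2ih(x)}$. Lifts are always
chosen continuously in time, starting from the identity.

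Let $g_t$ be the normalized map of $\Disk\setminus\gamma_t$. The slit is
\emph{parameterized by capacity} if $g_t'(0)=e^{2at}$. In that case
\[
\dot h_t(x)=a\cot(h_t(x)-\xi_t),\qquad e^{2i\xi_t}=g_t(\gamma(t)).
\]
Radial $SLE_\kappa$ is the curve whose driving function $\xi$ is a standard
Brownian motion. For $\kappa\le4$ its initial segments are slits \cite{RS,Law}.

The Brownian loop measure \cite{LW} is conformally invariant, and the loop
measure of a subdomain is obtained by restriction. The loops in $\Disk$ of
diameter at least $\epsilon>0$ have finite measure. We write $m(A,A')$ for the
measure of the loops in $\Disk$ that meet both $A$ and $A'$.

\subsection{Perturbing the domain}

Let $K$ be a finite union of disjoint slits. Let $\gamma$ be a slit parameterized
by capacity with $\gamma(0)\notin K$. As long as $\gamma_t\cap K=\emptyset$, let
$\Phi_t$ be the normalized map of $\Disk\setminus g_t(K)$ and let $\phi_t$ be its
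lift. By reflection, $\phi_t$ is analytic near $\xi_t$. Let
$S\phi=\phi'''/\phi'-\frac32(\phi''/\phi')^2$ be the Schwarzian derivative. We
quote three results.

\begin{proposition}\label{onepath}\
\begin{itemize}
\item[\rm(i)] We have $0<\phi_t'(\xi_t)\le1$, and the lift $H_t=\phi_t\circ h_t$ of
the normalized map of $\Disk\setminus(\gamma_t\cup K)$ satisfies
$\dot H_t=a\,\phi_t'(\xi_t)^2\cot(H_t-\phi_t(\xi_t))$.
\item[\rm(ii)] $\displaystyle m(\gamma_t,K)
=-\frac a6\int_0^t\big[S\phi_s(\xi_s)+2\phi_s'(\xi_s)^2-2\big]\,ds$.
\item[\rm(iii)] If $\gamma$ is an entire radial $SLE_\kappa$ path, $\kappa\le4$, then
\[
\E\Big[1\{\gamma\cap K=\emptyset\}\exp\Big\{\frac\cent2\,m(\gamma,K)\Big\}\Big]
=\phi_0'(\xi_0)^b\,\Phi_0'(0)^{\tilde b}.
\]
\end{itemize}
\end{proposition}

Part (i) is the transformation rule for Loewner chains \cite[Chapter 4]{Law}.
Part (ii) is the bubble decomposition of the loop measure \cite{LW} together
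with the Schwarzian formula for bubbles \cite{LSW}, written in the coordinate
$e^{2ix}$, whose Schwarzian derivative is $2$; see also \cite{HPW}. Part (iii) is
the restriction property of radial $SLE$ \cite{JL}.

\section{Measures on $n$-tuples of slits}\label{sec:measures}

\subsection{Notation}

\begin{itemize}
\item Each $\tilde\gamma^j$ is parameterized by its own capacity. It has
normalized maps $\tilde g^j_t$, lifts $\tilde h^j_t$ and driving function
$\tilde\xi^j$. Under $\Prob$ the $\tilde\xi^j$ are independent Brownian motions.

\item $U$ is the relatively open set of $\bt=(t_1,\dots,t_n)\in[0,\infty)^n$ for
which the slits $\tilde\gamma^j_{t_j}$ are disjoint. For $\bt\in U$, $g_\bt$ is the
normalized map of their complement and $h_\bt$ is its lift.

\item $\Phi^j_\bt=g_\bt\circ(\tilde g^j_{t_j})^{-1}$ has lift $\phi^j_\bt$, and
\[
\theta^j(\bt)=\phi^j_\bt(\tilde\xi^j_{t_j}),\qquad
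p_j(\bt)=(\phi^j_\bt)'(\tilde\xi^j_{t_j})\in(0,1].
\]
By Carath\'eodory's kernel theorem and reflection, $\phi^j_\bt$ and its
derivatives near $\tilde\xi^j_{t_j}$ depend continuously on $\bt$. The points
$e^{2i\theta^j(\bt)}$ are the images of the $n$ tips. They are distinct, so
$\btheta(\bt)\in\cX$.

\item On $\cX$ we set
\[
V_j=\sum_{k\ne j}\cot(\theta^j-\theta^k),\qquad
\psi_j=\sum_{k\ne j}\csc^2(\theta^j-\theta^k),\qquad \psi=\sum_j\psi_j .
\]
\end{itemize}

Proposition \ref{onepath}(i) gives
$\partial_{t_k}h_\bt=a\,p_k^2\cot(h_\bt-\theta^k)$. Differentiating
$h_\bt=\phi^j_\bt\circ\tilde h^j_{t_j}$, we obtain
\begin{equation}\label{phieq}
\partial_{t_k}\phi^j_\bt(x)=a\,p_k^2\cot\big(\phi^j_\bt(x)-\theta^k\big)
-1\{k=j\}\,a\,(\phi^j_\bt)'(x)\cot\big(x-\tilde\xi^j_{t_j}\big).
\end{equation}
When $k=j$ the two poles at $x=\tilde\xi^j_{t_j}$ cancel. Hence for every $k$ the
right side is analytic near this point and continuous in $\bt$. By analytic
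continuation of its integrated form, \eqref{phieq} holds in a full neighborhood
of the point, and it can be differentiated there in $x$.

\subsection{The common parameterization}\label{sec:common}

We have $\partial_{t_j}\log g_\bt'(0)=2a\,p_j^2$. In the common parameterization
each path contributes to $\log g'(0)$ at rate $2a$. Thus
$\gamma^j(t)=\tilde\gamma^j(\sigma^j(t))$, where $\sigma=(\sigma^1,\dots,\sigma^n)$
is a maximal solution in $U$ of
\begin{equation}\label{sigma}
\dot\sigma^j=p_j(\sigma)^{-2},\qquad\sigma(0)=0 .
\end{equation}
Such a solution exists by Peano's theorem; let $[0,\tau)$ be its interval of
definition. We write $g_t,\Phi^j_t,\phi^j_t,\btheta_t$ for the values at
$\bt=\sigma(t)$. The chain rule gives $\dot h_t=a\sum_j\cot(h_t-\theta^j_t)$,
which is \eqref{loewner}. In particular $g_t'(0)=e^{2ant}$, so $\sigma^j(t)\le nt$
and
\begin{equation}\label{interior}
(\Phi^j_t)'(0)=e^{2a(nt-\sigma^j(t))}\in[1,e^{2ant}].
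\end{equation}
If $\tau<\infty$, then $\sigma(\tau-)$ exists and lies outside $U$, so two paths
meet at time $\tau$. We then put $\sigma(t)=\sigma(\tau-)$ for $t\ge\tau$. Let
$\xi^j_t=\tilde\xi^j_{\sigma^j(t)}$, and let $\cF_t$ be generated by the
parameterized curves $\bgamma_t$.

The next lemma records that the time change is well defined and does not look
into the future.

\begin{lemma}\label{markov}
The solution of \eqref{sigma} is unique. Given $\cF_t$, the processes
$s\mapsto\tilde\xi^j_{\sigma^j(t)+s}-\xi^j_t$ are independent standard Brownian
motions. The $\xi^j$ are continuous martingales with
$\langle\xi^j,\xi^k\rangle_t=1\{j=k\}\,\sigma^j(t)$.
\end{lemma}

\begin{proof}
Suppose that two solutions $\sigma,\bar\sigma$ agree up to time $t_0$. Let $\Delta$
be their largest distance on a short interval $[t_0,t_0+\epsilon]$, where all their
coordinates are bi-Lipschitz. The inverse functions of $\sigma^j$ and
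$\bar\sigma^j$ have derivatives at $r$ equal to the values of $p_j^2$ at two
points. These points are $O(\Delta)$ apart, and both have $j$th coordinate $r$.
By \eqref{phieq}, $p_j$ is locally Lipschitz in the coordinates other than the
$j$th. So the derivatives differ by $O(\Delta)$, and the inverse functions by
$O(\epsilon\Delta)$. Hence $\Delta=O(\epsilon\Delta)$, and $\Delta=0$ for small
$\epsilon$.

By uniqueness, if $A\in\cF_t$ then $A\cap\{\sigma^j(t)\le t_j\text{ for all }j\}$
is determined by the segments $\tilde\gamma^j_{t_j}$. The second claim now follows
from the usual proof of the strong Markov property: round $\sigma(t)$ up to a
dyadic grid, use independence of increments at each grid point, and refine the
grid. For $R\ge nt$ it gives
\[
\xi^j_t=\E[\tilde\xi^j_R\mid\cF_t],\qquad
\xi^j_t\xi^k_t-1\{j=k\}\sigma^j(t)=\E[\tilde\xi^j_R\tilde\xi^k_R-1\{j=k\}R\mid\cF_t],
\]
which proves the last claim.
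\end{proof}

Consequently the processes $B^j_t=\int_0^tp_j\,d\xi^j$ are independent standard
Brownian motions up to time $\tau$.

\subsection{Dyson Brownian motion}

The drift in \eqref{dyson} is $2aV$, where $V=(V_1,\dots,V_n)$. With
$\lambda=n(n^2-1)/3$, we have the classical identities
\begin{equation}\label{trig}
\nabla\log F=V,\qquad \Delta\log F=-\psi,\qquad |V|^2=\psi-\lambda .
\end{equation}
The first two are immediate. For the third, expand the squares. The diagonal
terms sum to $\psi-n(n-1)$. Each set of three indices contributes $-2$, because
$\cot x\cot y+\cot y\cot z+\cot z\cot x=1$ when $x+y+z=0$. Finally,
$n(n-1)+2\binom n3=\lambda$.

We need two facts about \eqref{dyson}. Their proofs are in
Section \ref{sec:bessel}.

\begin{proposition}\label{exist}
For $a\ge1/2$ and $\bx\in\cX$, equation \eqref{dyson} has a unique strong solution
started at $\bx$, and it stays in $\cX$ for all time. Moreover
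$u_t(\bx)=\cE^\bx[F(\btheta_t)^{-a}]$ satisfies $1\le u_t(\bx)<\infty$.
\end{proposition}

\begin{theorem}\label{osc}
For $a\ge1/2$ there is $C=C(n,a)$ such that
\[
|u_t(\bx)-u_t(\by)|\le C\,e^{-ant/2},\qquad \bx,\by\in\cX,\quad t\ge1 .
\]
\end{theorem}

\subsection{Convergence to $n$-radial $SLE_\kappa$}

We first integrate out the parts of the paths after time $T$. For $t<\tau$, let
$\hat L^j_t$ be the set of loops in $L^j_t$ that meet $\gamma^j_t$, and define the
adapted processes
\[
Y^j_t=p_j(\sigma(t))^b\,(\Phi^j_t)'(0)^{\tilde b}\,
\exp\Big\{\frac\cent2\,m(\hat L^j_t)\Big\},\qquad Y_t=\prod_{j=1}^nY^j_t .
\]

\begin{lemma}\label{future}
$\E[\cL_T\mid\cF_T]=Y_T\,1\{T<\tau\}$.
\end{lemma}

\begin{proof}
Condition on $\cF_T$ and assume $T<\tau$. Let $\eta^j$ and $\hat K^j$ be the images
under $\tilde g^j_{\sigma^j(T)}$ of the remainder of $\tilde\gamma^j$ and of
$K^j_T$. By Lemma \ref{markov}, the $\eta^j$ are independent radial $SLE_\kappa$
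paths started at the points $e^{2i\xi^j_T}$. The set $L^j_T\setminus\hat L^j_T$
consists of the loops in $\Disk\setminus\gamma^j_T$ that meet both $K^j_T$ and the
remainder of $\tilde\gamma^j$. By conformal invariance its measure is
$m(\eta^j,\hat K^j)$. Also, $\tilde\gamma^j$ avoids $K^j_T$ exactly when $\eta^j$
avoids $\hat K^j$. The normalized map of $\Disk\setminus\hat K^j$ is $\Phi^j_T$. So
by Proposition \ref{onepath}(iii) the $j$th factor of $\cL_T$ has conditional
mean $Y^j_T$, and the factors are conditionally independent.
\end{proof}

\begin{lemma}\label{mart}
Let $q_j=(\phi^j_t)''(\xi^j_t)/p_j^2$ and
\[
N_t=e^{2an\hat\beta t}\,Y_t\,F(\btheta_t)^a\,F(\btheta_0)^{-a}.
\]
Under $\Prob$, for $t<\tau$,
\begin{equation}\label{sdes}
d\theta^j_t=(aV_j-bq_j)\,dt+dB^j_t,\qquad
dN_t=N_t\sum_{j=1}^n(aV_j+bq_j)\,dB^j_t .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$, write $\phi,\xi,p,q$ for $\phi^j_t,\xi^j_t,p_j,q_j$, and let
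$r=\phi'''(\xi)/p^3$. By \eqref{phieq} and \eqref{sigma},
\[
\dot\phi(x)=a\sum_{k=1}^n\cot(\phi(x)-\theta^k_t)-a\,p^{-2}\phi'(x)\cot(x-\xi).
\]
Expanding at $x=\xi$ with $\cot y=1/y-y/3+O(y^3)$ gives
\[
\dot\phi(\xi)=aV_j-\frac{3a}2\,q,\qquad
\frac{\dot\phi'(\xi)}p=-a\psi_j+\frac a4\,q^2-\frac{2a}3\,r+\frac a3\,(p^{-2}-1).
\]
The map $\phi$ is adapted, $C^1$ in $t$ and analytic in $x$, and
$d\xi=p^{-1}dB^j$. It\^o's formula for $\theta^j_t=\phi(\xi)$ adds $q/2$ to the
drift, which proves the first equation in \eqref{sdes}. For
$p^b=\phi'(\xi)^b$ it gives
\begin{equation}\label{pb}
\frac{d(p^b)}{p^b}=b\Big[-a\psi_j+\frac{3-4a}6\Big(r-\frac32q^2\Big)
+\frac a3(p^{-2}-1)\Big]dt+bq\,dB^j_t .
\end{equation}

Next we differentiate the loop term. Let $t<t'<\tau$. Every loop in
$\hat L^j_{t'}\setminus\hat L^j_t$ meets $\gamma^j_{t'}$ and $K^j_{t'}$ but not
$\gamma^j_t$. Conversely, every loop that meets $\gamma^j_{t'}$ and $K^j_t$ but not
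$\gamma^j_t$ belongs to this set. So $m(\hat L^j_{t'})-m(\hat L^j_t)$ lies between
the values of $m(\gamma^j_{t'},K)-m(\gamma^j_t,K)$ for $K=K^j_t$ and for
$K=K^j_{t'}$. Both values are given by Proposition \ref{onepath}(ii), whose
integrand is continuous on $U$. Since $S\phi(\xi)=p^2(r-\frac32q^2)$ and
$\dot\sigma^j=p^{-2}$, it follows that
\begin{equation}\label{looprate}
\frac d{dt}\,m(\hat L^j_t)=-\frac a6\Big(r-\frac32q^2\Big)+\frac a3\,(p^{-2}-1).
\end{equation}

Combine \eqref{pb}, \eqref{looprate} and \eqref{interior}. The terms in
$r-\frac32q^2$ cancel because $a\cent=2b(3-4a)$. The terms in $p^{-2}$ cancel
because $12\tilde b=2b+\cent$. What remains is
\[
dY^j_t/Y^j_t=\big[2a(n-1)\tilde b-ab\psi_j\big]dt+bq_j\,dB^j_t .
\]
By \eqref{trig} and the first equation in \eqref{sdes},
\[
\frac{dF(\btheta_t)^a}{F(\btheta_t)^a}
=\Big[\frac{3a^2}2|V|^2-\frac a2\,\psi-ab\sum_jq_jV_j\Big]dt+a\sum_jV_j\,dB^j_t .
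\]
In the product $Y_tF(\btheta_t)^a$, the covariation cancels the term
$-ab\sum_jq_jV_j$. As $ab+a/2=3a^2/2$, the drift of the product, divided by the
product, equals
\[
2an(n-1)\tilde b+\frac{3a^2}2\big(|V|^2-\psi\big)
=2an(n-1)\tilde b-\frac{3a^2}2\,\lambda=-2an\hat\beta .
\]
This proves the second equation in \eqref{sdes}.
\end{proof}

By Girsanov's theorem, tilting by $N$ changes the drift of $\btheta$ to $2aV$. We
must check that no mass is lost at time $\tau$. This needs an argument, since
two curves can meet while their driving functions stay apart.

\begin{proposition}\label{tilt}
Equation \eqref{loewner} driven by \eqref{dyson} almost surely generates $n$
disjoint slits up to every finite time. For every $T$ and every measurable
$f\ge0$,
\begin{equation}\label{change}
\cE[f(\bgamma_T)]=\E[f(\bgamma_T)\,N_T;\,T<\tau].
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta_t=\min_{j\ne k}\dist(\gamma^j_t,\gamma^k_t)$. For $R>3/\delta_0$ let
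$\tau_R=R\wedge\inf\{t:\delta_t\le1/R\}$, so that $\tau_R<\tau$ and
$\tau_R\uparrow\tau$. Up to time $\tau_R$, the loops in $\hat L^j_t$ have diameter
at least $1/R$. With \eqref{interior}, $p_j\le1$ and $F\le1$, this shows that
$N_{t\wedge\tau_R}$ is a bounded martingale. It starts at $1$, so
$d\Q_R=N_{\tau_R}\,d\Prob$ is a probability measure. By \eqref{sdes} and
Girsanov's theorem, under $\Q_R$ the process $\btheta$ solves \eqref{dyson} up to
time $\tau_R$. After $\tau_R$, redefine it by solving \eqref{dyson} with fresh
noise. The result is a solution of \eqref{dyson} whose Loewner chain is
generated by the disjoint slits $\bgamma$ until time $\tau_R$.

We claim that $\tau_R$ exceeds
\[
\rho=\epsilon^2\wedge\inf\{t:|\btheta_t-\btheta_0|=\epsilon\},
\qquad\text{where}\quad (4an+4)\,\epsilon=\delta_0/3 .
\]
Up to time $\rho$, each $z^j_t$ moves by at most $2\epsilon$. By \eqref{loewner},
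$g_t(w)$ has speed at most $4an/\epsilon$ while it is at distance at least
$\epsilon$ from every $z^j_t$. So a point that starts at distance at least
$\delta_0/3$ from every $z^j_0$ moves by at most $4an\epsilon$ and is not
swallowed. Each curve is connected, so it stays within $\delta_0/3$ of its
starting point. Hence $\delta_t\ge\delta_0/3>1/R$ for $t\le\rho\wedge\tau_R$. Since
also $\rho<1<R$, the claim follows.

Thus, from every starting point, the chain driven by \eqref{dyson} is almost
surely generated by disjoint slits up to the stopping time $\rho$. Restart at
$\rho$ by the strong Markov property, and repeat. The map $g_\rho^{-1}$ is
continuous on $\overline\Disk$, sends $z^j_\rho$ to the $j$th tip, and sends $\Disk$
bijectively onto the complement of the slits. So the new slits are mapped to
disjoint simple continuations of the old ones. The restart times cannot
accumulate, because on a bounded time interval $\btheta$ is uniformly continuous
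and stays in a compact subset of $\cX$. This proves the first assertion.

Finally, let $0\le f\le1$ and $R>T$. The construction in the first paragraph
gives
\[
\big|\cE[f(\bgamma_T)]-\E[f(\bgamma_T)N_T;\,T<\tau_R]\big|
\le\Q_R\{\tau_R\le T\}\le\cP\{\delta_T\le1/R\}.
\]
The right side tends to $0$ as $R\to\infty$, by the first assertion. Monotone
convergence gives \eqref{change}, first for such $f$ and then for all $f\ge0$.
\end{proof}

\begin{theorem}\label{main}
Let $0<\kappa\le4$. The law $\cP$ defined by \eqref{loewner} and \eqref{dyson} is
carried by $n$-tuples of disjoint simple curves, and \eqref{mainbound} holds for
$T\ge t+1$ with $C=C(n,\kappa)$. In particular, $\mu_{T,t}\to\cP_t$ in total
variation for each $t$, and the limits are consistent.
\end{theorem}

\begin{proof}
The first assertion is part of Proposition \ref{tilt}. By Lemma \ref{future}, the
definition of $N_T$ and \eqref{change}, for $t\le T$ and $f\ge0$,
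\begin{equation}\label{key}
\E[f(\bgamma_t)\,\cL_T]
=e^{-2an\hat\beta T}F(\btheta_0)^a\,\cE\big[f(\bgamma_t)\,F(\btheta_T)^{-a}\big].
\end{equation}
With $f=1$ this shows that $0<\E[\cL_T]<\infty$. Dividing by $\E[\cL_T]$ and using
the Markov property of \eqref{dyson} at time $t$, we obtain \eqref{ratio}. The
denominator in \eqref{ratio} is an average of values of $u_{T-t}$, and it is at
least $1$. Therefore, by Theorem \ref{osc},
\[
\Big|\frac{d\mu_{T,t}}{d\cP_t}-1\Big|
\le\sup_{\bx,\by\in\cX}|u_{T-t}(\bx)-u_{T-t}(\by)|\le C\,e^{-an(T-t)/2}.
\]
The measures $\cP_t$ are consistent because they are marginals of $\cP$.
\end{proof}

\section{The $n$-radial Bessel process}\label{sec:bessel}

It remains to prove Proposition \ref{exist} and Theorem \ref{osc}. Both concern
only the diffusion \eqref{dyson}, which in \cite{HL} is called the $n$-radial
Bessel process with parameter $2a$. Its generator is
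$\cA=\frac12\Delta+2aV\cdot\nabla$. In this section $a\ge1/2$, and constants
depend only on $n$ and $a$.

\subsection{A moment bound}

Let $\nu=a+\frac14$ and $G=F^{-\nu}$. By \eqref{trig},
\begin{equation}\label{lyap}
\frac{\cA G}G=\Big(\frac{\nu^2}2-2a\nu\Big)(\psi-\lambda)+\frac\nu2\,\psi
=c_1-c_2\psi,
\end{equation}
where $c_1=\frac\nu2(3a-\frac14)\lambda$ and $c_2=\frac\nu2(3a-\frac54)$. Both
constants are positive.

\begin{proof}[Proof of Proposition \ref{exist}]
The set $\{G\le R\}$ is at positive distance from $\partial\cX$, and the drift is
smooth and bounded on it. So there is a unique strong solution up to
$T_R=\inf\{t:G(\btheta_t)\ge R\}$. By \eqref{lyap}, $e^{-c_1t}G(\btheta_t)$ stopped
at $T_R$ is a supermartingale. Hence $\cP^\bx\{T_R\le t\}\le e^{c_1t}G(\bx)/R$, so
$T_R\uparrow\infty$ almost surely. Fatou's lemma gives
$\cE^\bx[G(\btheta_t)]\le e^{c_1t}G(\bx)$, and $1\le F^{-a}\le G$.
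\end{proof}

\begin{lemma}\label{moment}
There is $C$ such that $\cE^\bx[G(\btheta_t)]\le C$ for all $\bx\in\cX$ and $t\ge1$.
\end{lemma}

\begin{proof}
Each factor of $F$ is at least $\psi^{-1/2}$, so $G\le\psi^\omega$ with
$\omega=\nu n(n-1)/4$. For $0\le t\le1$, \eqref{lyap} gives
\[
(\partial_t+\cA)(t^{\omega+1}G)=t^\omega G\,(\omega+1+c_1t-c_2t\psi)
\le(t\psi)^\omega\,(\omega+1+c_1-c_2t\psi)_+\le C,
\]
because $y\mapsto y^\omega(\omega+1+c_1-c_2y)_+$ is bounded on $[0,\infty)$. The
process $t^{\omega+1}G(\btheta_t)$ starts at $0$. It\^o's formula up to time
$1\wedge T_R$ and Fatou's lemma therefore give $\cE^\bx[G(\btheta_1)]\le C$. For
$t>1$, apply this bound at time $t-1$ by the Markov property.
\end{proof}

\subsection{Rate of convergence}

\begin{lemma}\label{contract}
Let $X$ and $\bar X$ solve \eqref{dyson} with the same Brownian motions, starting
from points $\bx,\by\in\cX$ with $\sum_jx^j=\sum_jy^j$. Then almost surely, for all
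$t\ge0$,
\[
|X_t-\bar X_t|\le\pi\sqrt n\,e^{-2ant}.
\]
\end{lemma}

\begin{proof}
The difference $D=X-\bar X$ is differentiable, with $\dot D=2a[V(X)-V(\bar X)]$.
Since $\sum_jV_j=0$, we have $\sum_jD^j=0$ at all times. The derivative of $\cot$
on $(0,\pi)$ is at most $-1$, so
\begin{align*}
\frac d{dt}|D|^2
&=4a\sum_{j<k}(D^k-D^j)\big[\cot(X^k-X^j)-\cot(\bar X^k-\bar X^j)\big]\\
&\le-4a\sum_{j<k}(D^k-D^j)^2=-4an\,|D|^2 .
\end{align*}
The coordinates of $D_0$ sum to zero and differ from one another by less than
$\pi$. Hence $|D_0|\le\pi\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
For all $v,w>0$,
\[
v^{-a}-w^{-a}\le v^{-a}\min\Big\{1,\frac{a|w-v|}v\Big\}
\le v^{-a-1/4}\,\big(a|w-v|\big)^{1/4}.
\]
The first inequality is trivial if $w\le v$. Otherwise it follows from
$1-(v/w)^a\le a\log(w/v)\le a(w-v)/v$.

Adding a constant to all coordinates of $\by$ does not change $u_t(\by)$, so we
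may assume $\sum_jx^j=\sum_jy^j$. Take $X,\bar X$ as in Lemma \ref{contract}, and
put $v=F(X_t)$ and $w=F(\bar X_t)$. The trigonometric polynomial $F$ is Lipschitz,
so
\[
F(X_t)^{-a}-F(\bar X_t)^{-a}\le C\,G(X_t)\,e^{-ant/2}.
\]
Take expectations, apply Lemma \ref{moment}, and exchange $\bx$ and $\by$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The partition function}

The invariant measure enters only if one wants the value of $\lim_T u_T$.

\begin{corollary}\label{partition}
The estimate \eqref{asymp} holds uniformly in $\btheta_0\in\cX$ and $T\ge1$.
\end{corollary}

\begin{proof}
We use the time reversal argument of \cite{HL}. Work modulo translation by
$\pi(1,\dots,1)$, so that $F^{4a}\,d\bx/\cI_{4a}$ is a probability measure. The
solution of \eqref{dyson} has drift $\nabla\log F^{2a}$ and never leaves $\cX$.
Start it from $F^{4a}\,d\bx$. By Girsanov's theorem, its law on $[0,t]$ has density
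\[
1\{\btheta[0,t]\subset\cX\}\,F(\btheta_0)^{2a}F(\btheta_t)^{2a}
\exp\Big\{-\frac12\int_0^t\frac{\Delta F^{2a}}{F^{2a}}(\btheta_s)\,ds\Big\}
\]
with respect to Brownian motion started from Lebesgue measure. Both the density
and the reference measure are unchanged by time reversal, so $F^{4a}\,d\bx$ is
invariant. Hence the average of $u_T$ against $F^{4a}\,d\bx/\cI_{4a}$ is
$\cI_{3a}/\cI_{4a}$, and Theorem \ref{osc} gives
$u_T=\cI_{3a}/\cI_{4a}+O(e^{-anT/2})$ uniformly on $\cX$. Now take $f=1$ in
\eqref{key}.
\end{proof}

\begin{remark}
The corresponding corollary in the arXiv version of \cite{HL} is printed with
$a(n^2-1)/4$ in place of $\hat\beta$. The difference is the deterministic factor
$e^{2an(n-1)\tilde bT}$, which comes from the constant term in the drift of the
$Y^j$. It cancels in $\mu_{T,t}$ and does not affect the limit theorem. The
exponent in our $N_t$ agrees with that of the martingale in \cite{HPW}.
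\end{remark}

\end{document}
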